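\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The Gelfand-Graev representation]
{The Gelfand-Graev representation of $GL(n)$: a proof by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a $p$-adic general linear group. Chan and Savin proved that the module
attached to the Gelfand-Graev representation of $G$ by a simple type is induced from
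the sign character of the finite Hecke algebra. We give a short proof of this theorem.
Its main step is a divisibility argument for a product of two linear forms.
Projectivity and finite generation, on which the original proof rests, become
consequences. We deduce the Hecke algebra description of Bernstein-Zelevinsky
derivatives, with no admissibility assumption.
\end{abstract}
\maketitle

\section{Introduction}

The theory of types \cite{BK, BK2} converts smooth representations of a $p$-adic
general linear group into modules over affine Hecke algebras. Chan and Savin \cite{CS2}
found the module that corresponds to the Gelfand-Graev representation, and with it they
carried Whittaker models and the derivatives of \cite{BZ} over to Hecke algebras.
The purpose of this paper is to give a simpler proof of their result. Besides the
theory of types, which is needed to state it, we use two classical facts: a
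supercuspidal representation has a unique Whittaker model, and a generalized Steinberg
representation is generic.

\subsection{Main results}
Fix a $p$-adic field $F$ and an irreducible supercuspidal representation $\delta$ of
$GL_r(F)$. Put
\[
G=G_n=GL_{nr}(F),\qquad L=GL_r(F)^n,\qquad \tau=\delta\boxtimes\cdots\boxtimes\delta .
\]
Let $\mathfrak R^{\mathfrak s_n}(G)$ be the Bernstein component of
$\mathfrak s_n=[L,\tau]$, and $(K,\rho_n)$ its Bushnell-Kutzko type. The functor
$V\mapsto V_{\rho_n}=\Hom_K(\rho_n,V)$ identifies this component with the category of
modules over the affine Hecke algebra $\calH_n$ of $GL(n)$. As a vector space,
$\calH_n$ is the tensor product of an algebra $\calA_n$ of Laurent polynomials and the
finite Hecke algebra $\calH_{S_n}$. Write $\sgn$ for the sign character of the latter.
Let $\psi$ be a non-degenerate character of the group $U$ of unipotent upper triangular
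matrices in $G$.

\begin{theorem}[Theorem \ref{T:GG}]\label{T:intro}
There is an isomorphism of $\calH_n$-modules
\[
(\ind_U^G\psi)_{\rho_n}\cong \calH_n\otimes_{\calH_{S_n}}\sgn .
\]
\end{theorem}

This is \cite[Theorem 1.1]{CS2}. The proof given there has two parts. The first shows
that the left side is free of rank one over $\calA_n$. It uses the finiteness theorem
of Bushnell and Henniart \cite{BH}, the projectivity of $\ind_U^G\psi$, and Swan's
version of the Quillen-Suslin theorem. The second part lists all $\calH_n$-module
structures on $\calA_n$, by solving a non-linear equation for a Laurent polynomial one
coefficient at a time. Baki\'c and Savin \cite[Section 3]{BS}, working with Bernstein's
progenerator, shortened the first part by means of second adjointness and the Jacquet
module computed in \cite[2.2]{BH}. For the second part they rely on the calculation of
\cite{CS2}.

We keep the division into two parts. The main simplification is in the second, where no
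list of solutions is needed. The intertwining element of a simple reflection $s$
multiplies a generator of the module by some $c\in\calA_n$, and $cc^s=bb^s$ for an
explicit linear form $b$. The Steinberg quotient forces $b$ to divide $c$. Then $c/b$ is
a monomial, and rescaling the generator makes it a sign vector. In the first part we pass
to the Jacquet module, as in \cite{BS}, and read off freeness from the grading by
valuations of determinants. The Jacquet module is computed here directly, so no result
of \cite{BH}, \cite{BS} or \cite{CS2} is assumed.

Other approaches are known. Solleveld \cite{So} and Opdam and Solleveld \cite{OS} treat
much more general groups, using the intertwining operators of the $p$-adic group. An
integer for each simple root, like the one in Lemma \ref{L:factor} below, appears in
\cite[Section 2.2]{So}. Zou \cite{Zo} treats covers of general linear groups through the
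internal structure of simple types. For the Iwahori component a generator can be
written down explicitly \cite{CS1, Luo}.

Let $\mathbf S_i^n\in\calH_n$ be the sign projector of the second factor of the
subalgebra $\calH_{n-i}\otimes\calH_i$, and let $\pi^{(l)}$ be the $l$-th
Bernstein-Zelevinsky derivative of $\pi$.

\begin{theorem}[Theorem \ref{T:BZ}]
For every $\pi$ in $\mathfrak R^{\mathfrak s_n}(G_n)$, the $\calH_{n-i}$-modules
$(\pi^{(ir)})_{\rho_{n-i}}$ and $\mathbf S_i^n(\pi_{\rho_n})$ are isomorphic, naturally
in $\pi$.
\end{theorem}

For admissible $\pi$ this is \cite[Theorem 1.2]{CS2}. Our deduction from Theorem
\ref{T:intro} follows that paper, except that we define the comparison map before
dualizing. This removes the need for admissibility.

\section{Affine Hecke algebra}\label{S:hecke}

\subsection{Modules of rank one}
Let $q>1$ and $\calA_n=\mathbb C[x_1^{\pm1},\ldots,x_n^{\pm1}]$. For $1\le j<n$, let
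$f\mapsto f^{s_j}$ be the automorphism of $\calA_n$ that exchanges $x_j$ and $x_{j+1}$.
The algebra $\calH_{S_n}$ has generators $T_1,\ldots,T_{n-1}$, subject to the braid
relations and to $(T_j-q)(T_j+1)=0$. The algebra $\calH_n$ contains $\calA_n$ and
$\calH_{S_n}$, multiplication $\calA_n\otimes_{\mathbb C}\calH_{S_n}\to\calH_n$ is
bijective, and
\begin{equation}\label{E:bernstein}
T_jf-f^{s_j}T_j=(q-1)x_j\,\frac{f-f^{s_j}}{x_j-x_{j+1}},\qquad f\in\calA_n .
\end{equation}
The character $\sgn$ sends each $T_j$ to $-1$. A \emph{twisted Steinberg module} is a
one-dimensional $\calH_n$-module on which each $T_j$ acts by $-1$.

\begin{theorem}\label{T:hecke}
Suppose that an $\calH_n$-module $\Pi$ has the following two properties:
\begin{itemize}
\item it is free of rank one over $\calA_n$;
\item it maps onto a twisted Steinberg module.
\end{itemize}
Then $\Pi\cong\calH_n\otimes_{\calH_{S_n}}\sgn$.
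\end{theorem}

\subsection{Intertwining elements}
Put
\begin{equation}\label{E:phi}
d_j=x_j-x_{j+1},\qquad b_j=x_{j+1}-qx_j,\qquad \varphi_j=d_j(T_j+1)+b_j .
\end{equation}
The $\varphi_j$ are the usual intertwining elements, and the first lemma is standard
(see \cite[Section 5]{Lu} or \cite[Section 1]{HKP}). In the proofs of both lemmas we fix
$j$, omit it from the notation, and write $x=x_j$ and $y=x_{j+1}$.

\begin{lemma}\label{L:phi}
For all $f\in\calA_n$,
\[
\varphi_j=T_jx_{j+1}-x_{j+1}T_j,\qquad
\varphi_jf=f^{s_j}\varphi_j,\qquad
\varphi_j^2=b_jb_j^{s_j}.
\]
\end{lemma}

\begin{proof}
Expanding \eqref{E:phi} gives $\varphi=dT-(q-1)x=d(T-q)+b^s$. By \eqref{E:bernstein} we
have $Ty=xT-(q-1)x$, which gives the first identity, and
\[
\varphi f=df^sT+(q-1)x(f-f^s)-(q-1)xf=f^s\varphi .
\]
In particular $\varphi b=b^s\varphi$ and $\varphi d=-d\varphi$. Therefore
\begin{align*}
\varphi^2-bb^s&=(\varphi+b^s)(\varphi-b)=(\varphi+b^s)\,d\,(T+1)\\
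&=-d(\varphi-b^s)(T+1)=-d^2(T-q)(T+1)=0. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:factor}
Let $\Pi$ be as in Theorem \ref{T:hecke}, and let $v$ generate $\Pi$ over $\calA_n$.
For each $j$ there is an integer $k_j$ such that
$\varphi_jv=(x_j/x_{j+1})^{k_j}\,b_jv$.
\end{lemma}

\begin{proof}
Write $\varphi v=cv$ with $c\in\calA_n$. By Lemma \ref{L:phi} and by \eqref{E:phi},
respectively,
\[
cc^s=bb^s\qquad\text{and}\qquad c\equiv b \pmod{x-y}.
\]
Let $\chi:\calH_n\to\mathbb C$ be the character of the Steinberg quotient. The image of
$v$ in this quotient is non-zero, so $\chi(c)=\chi(\varphi)$. Since $\chi(T+1)=0$, also
$\chi(b)=\chi(\varphi)$. But $\varphi$ is a commutator, so $\chi(c)=\chi(b)=0$. Hence
$\chi(y)=q\chi(x)$ and $\chi(b^s)=(1-q^2)\chi(x)\neq0$. It follows that $c$ does not
divide $b^s$.

The linear form $b$ is a prime element of $\calA_n$, so it divides $c$ or $c^s$. In the
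second case $c\cdot(c^s/b)=b^s$, which we have just excluded. Thus $c=ub$ with
$u\in\calA_n$, and $uu^s=1$. A unit of $\calA_n$ is a scalar multiple of a monomial, so
this equation gives $u=\pm(x/y)^k$. Setting $y=x$ and using $c\equiv b$ shows that the
sign is $+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hecke}]
Choose integers $m_1,\ldots,m_n$ with $m_j-m_{j+1}=k_j$ for all $j$, and let
$\theta=x_1^{m_1}\cdots x_n^{m_n}$. Then $\theta^{s_j}(x_j/x_{j+1})^{k_j}=\theta$, so
\[
\varphi_j\theta v=\theta^{s_j}\varphi_jv=b_j\theta v .
\]
By \eqref{E:phi} this says that $d_j(T_j+1)\theta v=0$. As $\Pi$ is torsion free over
$\calA_n$, we get $T_j\theta v=-\theta v$ for all $j$. Hence there is a homomorphism
$\calH_n\otimes_{\calH_{S_n}}\sgn\to\Pi$ with $1\otimes1\mapsto\theta v$. It takes an
$\calA_n$-basis to an $\calA_n$-basis, so it is an isomorphism.
\end{proof}

\section{Gelfand-Graev representation}

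\subsection{Types}
Let $(\rho,E)$ be an irreducible smooth representation of a compact open subgroup $K$.
Its Hecke algebra $\calH(G,\rho)$ consists of the compactly supported functions
$h:G\to\End(E^\vee)$ that transform by $\rho^\vee$ on both sides. For a smooth
representation $V$, it acts on $V_\rho=(E^\vee\otimes V)^K$ by the operators
$\int_G h(g)\otimes g\,dg$. The same notation applies to Levi subgroups.

Let $P=LN$ be the block upper triangular parabolic subgroup with Levi factor $L$, and
let $V_N$ denote the normalized Jacquet module. Let $\St_n(\delta)$ be the generalized
Steinberg representation, attached to the segment of length $n$ centered at $\delta$.
Define a homomorphism
\[
\deg:L\to\mathbb Z^n,\qquad
\deg(l_1,\ldots,l_n)=(\val\det l_1,\ldots,\val\det l_n),
\]
and let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\mathbb Z^n$.

The next statement collects what we take from Bushnell and Kutzko; see
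\cite[5.6.6, 7.6.20, 7.7, 8.4]{BK} and \cite[4.3, 7.9--7.12]{BK2}. This is also the
setting of \cite[Theorem 3.3 and Section 4.1]{CS2}. None of it involves $\psi$.

\begin{theorem}[Bushnell-Kutzko]\label{T:BK}
There is a pair $(K,\rho_n)$, whose restriction to $K\cap L$ is
$\rho_L=\rho_1\boxtimes\cdots\boxtimes\rho_1$, and there are isomorphisms
$\calH(G,\rho_n)\cong\calH_n$ and $\calH(L,\rho_L)\cong\calA_n$, with $q$ a positive
power of the cardinality of the residue field, such that the following hold.
\begin{enumerate}
\item The functor $V\mapsto V_{\rho_n}$ is an equivalence from
$\mathfrak R^{\mathfrak s_n}(G)$ to the category of $\calH_n$-modules, and it is zero on
the other Bernstein components. The same is true of $\rho_L$, the component of $L$
containing $\tau$, and $\calA_n$.
\item There is an integer $t\neq0$ such that each $x_i\in\calH(L,\rho_L)$ is supported
on a single double coset, on which $\deg$ equals $t\epsilon_i$.
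\item For every smooth representation $V$ of $G$, the $\calA_n$-modules $V_{\rho_n}$
and $(V_N)_{\rho_L}$ are isomorphic.
\item $\St_n(\delta)_{\rho_n}$ is a twisted Steinberg module.
\end{enumerate}
\end{theorem}

\subsection{The Gelfand-Graev module}
We write $\ind$ for unnormalized compact induction and put $\Gamma=\ind_U^G\psi$.
Conjugation by the antidiagonal permutation matrix identifies $\Gamma$ with
$\ind_{U^-}^G\psi^-$, where $\psi^-$ is a non-degenerate character of the group $U^-$ of
unipotent lower triangular matrices. Let $\Gamma_L=\ind_{U^-\cap L}^L\psi^-$.

The smooth dual of $\Gamma$ is $\Ind_U^G\bar\psi$. So for any smooth $V$, Frobenius
reciprocity gives
\begin{equation}\label{E:frob}
\Hom_G(\ind_U^G\psi,V^\vee)\cong\Hom_G(V,\Ind_U^G\bar\psi)\cong(V_{U,\bar\psi})^*,
\end{equation}
where $V_{U,\bar\psi}$ is the space of twisted coinvariants and $*$ is the linear dual.
By \eqref{E:frob} and its analogue for $L$, the two classical facts named in the
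introduction, applied to $\tau^\vee$ and $\St_n(\delta)^\vee\cong\St_n(\delta^\vee)$,
read as follows.
\begin{itemize}
\item[(W1)] $\dim\Hom_L(\Gamma_L,\tau)=1$ (Gelfand and Kazhdan \cite{GK}).
\item[(W2)] $\St_n(\delta)$ is a quotient of $\Gamma$ (Zelevinsky
\cite[Theorem 9.7]{Ze}).
\end{itemize}

\begin{theorem}\label{T:GG}
The $\calH_n$-modules $\Gamma_{\rho_n}$ and $\calH_n\otimes_{\calH_{S_n}}\sgn$ are
isomorphic.
\end{theorem}

We need two lemmas. The first is a case of \cite[2.2]{BH}. We prove it by the Bruhat
cell argument that goes back to Rodier and to Casselman and Shalika \cite{CaSh}, and
that is used for the Borel subgroup in \cite{CS1}.

\begin{lemma}\label{L:jacquet}
The representations $\Gamma_N$ and $\Gamma_L$ of $L$ are isomorphic.
\end{lemma}

\begin{proof}
The group $G$ is the disjoint union of the cells $U^-wP$, where $w$ runs over the
permutation matrices modulo those in $L$. Accordingly $\Gamma$ has a finite $P$-stable
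filtration with subquotients
\[
\Gamma_w=\ind_{H_w}^P\psi_w,\qquad H_w=P\cap w^{-1}U^-w,\qquad
\psi_w(h)=\psi^-(whw^{-1}).
\]
The Jacquet functor is exact, so it is enough to show that $(\Gamma_w)_N=0$ for
$w\notin L$ and that $(\Gamma_1)_N\cong\Gamma_L$.

Let $w\notin L$. For some $k$ the index $w^{-1}(k+1)$ lies in an earlier block than
$w^{-1}(k)$, since otherwise $w$ would preserve every block. Then $w^{-1}$ conjugates the
simple root group of $U^-$ in position $(k+1,k)$ into $N$. Hence $\psi_w(h)\neq1$ for
some $h\in H_w\cap N$. Let $\calS(P)$ be the space of locally constant functions of
compact support, with $P$ acting by right translation. The surjection
\[
\calS(P)\to\Gamma_w,\qquad
f\mapsto\Big(p\mapsto\int_{H_w}\psi_w(u)^{-1}f(up)\,du\Big),
\]
turns the operator $f\mapsto f(h\,\cdot)$ into multiplication by $\psi_w(h)$. Since $N$
is normal in $P$, this operator is the identity on $\calS(P)_N\cong\calS(P/N)$.
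Therefore $(\Gamma_w)_N=0$.

For $w=1$ we have $H_1=U^-\cap L$, and $P=LN$ gives
$\Gamma_1\cong\Gamma_L\otimes\calS(N)$, with $N$ translating the second factor. Put
$\Delta(l)=|\det(\mathrm{Ad}(l)|_{\mathrm{Lie}\,N})|$. The map that sends
$f\in\Gamma_1$ to the function $l\mapsto\Delta(l)^{1/2}\int_Nf(lu)\,du$ then induces an
isomorphism $(\Gamma_1)_N\cong\Gamma_L$ of representations of $L$.
\end{proof}

\begin{lemma}\label{L:free}
The $\calA_n$-module $Y=(\Gamma_L)_{\rho_L}$ is free of rank one.
\end{lemma}

\begin{proof}
The elements of $Y$ are vector valued functions on $L$, compactly supported modulo
$U^-\cap L$. Let $Y_m$ consist of those supported on $\deg^{-1}(m)$. The homomorphism
$\deg$ is locally constant, and trivial on $U^-\cap L$ and on $K\cap L$. Hence
$Y=\bigoplus_{m\in\mathbb Z^n}Y_m$. By Theorem \ref{T:BK}(2), $x_i$ maps $Y_m$ into
$Y_{m-t\epsilon_i}$ for every $m$. These maps are bijective because $x_i$ is invertible.
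Thus
\[
Y\cong\calA_n\otimes_{\mathbb C}X,\qquad\text{where }
X=\bigoplus_{0\le m_1,\ldots,m_n<|t|}Y_m .
\]
By Theorem \ref{T:BK}(1), the $\calA_n$-module $\tau_{\rho_L}$ is simple, hence
one-dimensional, and
\[
X^*\cong\Hom_{\calA_n}(Y,\tau_{\rho_L})\cong\Hom_L(\Gamma_L,\tau).
\]
Now (W1) gives $\dim X=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:GG}]
By Theorem \ref{T:BK}(3) and the two lemmas, $\Gamma_{\rho_n}$ is free of rank one over
$\calA_n$. By (W2), Theorem \ref{T:BK}(4) and the exactness of $V\mapsto V_{\rho_n}$, it
maps onto a twisted Steinberg module. So Theorem \ref{T:hecke} applies.
\end{proof}

\begin{remark}
The module $\calH_n\otimes_{\calH_{S_n}}\sgn$ is a direct summand of $\calH_n$. It
follows that the $\mathfrak s_n$-component of $\Gamma$ is a direct summand of
$\ind_K^G\rho_n$. In particular it is projective and finitely generated.
\end{remark}

\section{Bernstein-Zelevinsky derivatives}

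\subsection{Whittaker coinvariants}
Let $T_w$, $w\in S_n$, be the standard basis of $\calH_{S_n}$, and $l$ the length
function. The idempotent
\[
\mathbf S_n=\Big(\sum_{w\in S_n}q^{-l(w)}\Big)^{-1}\sum_{w\in S_n}(-q)^{-l(w)}T_w
\]
projects any $\calH_{S_n}$-module onto its $\sgn$-isotypic part.

We recall how types behave under duality, as in \cite[Section 3]{CS2}. The pair
$(K,\rho_n^\vee)$ is a type as in Theorem \ref{T:BK} for $\delta^\vee$, with the same
$q$. If $V$ lies in $\mathfrak R^{\mathfrak s_n}(G)$, then $V^\vee$ lies in the
component of $\rho_n^\vee$, and $(V^\vee)_{\rho_n^\vee}=(V_{\rho_n})^*$. The transpose
of the action of $h\in\calH(G,\rho_n)$ is the action of $h^*\in\calH(G,\rho_n^\vee)$,
where $h^*(g)$ is the transpose of $h(g^{-1})$. In each of the two algebras, $T_j$ spans
the functions supported on the double coset of the involution that exchanges the blocks
$j$ and $j+1$ \cite[5.6.6]{BK}. So $T_j^*$ is a multiple of $T_j$, and the quadratic
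relation forces $T_j^*=T_j$. Consequently $\mathbf S_n^*=\mathbf S_n$.

\begin{theorem}\label{T:whittaker}
For every $V$ in $\mathfrak R^{\mathfrak s_n}(G)$ there is an isomorphism
$\phi_V:\mathbf S_n(V_{\rho_n})\to V_{U,\psi}$, natural in $V$.
\end{theorem}

\begin{proof}
Let $\Gamma'=\ind_U^G\bar\psi$. Apply Theorem \ref{T:GG} to $\bar\psi$ and
$\rho_n^\vee$, and let $\xi\in\Gamma'_{\rho_n^\vee}$ correspond to $1\otimes1$. Write
$[v]$ for the class of $v\in V$ in $V_{U,\psi}$, and consider the $G$-invariant pairing
\[
B:\Gamma'\times V\to V_{U,\psi},\qquad B(f,v)=\int_{U\backslash G}f(g)\,[gv]\,dg .
\]
The integral is a finite sum. The isomorphism \eqref{E:frob}, with $\bar\psi$ in place
of $\psi$, matches $\lambda\in(V_{U,\psi})^*$ with the homomorphism
$f\mapsto\lambda(B(f,\cdot))$. Together with the pairing between $\rho_n$ and
$\rho_n^\vee$, the map $B$ gives a pairing
$\Gamma'_{\rho_n^\vee}\times V_{\rho_n}\to V_{U,\psi}$. Define $\phi_V$ to be pairing
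with $\xi$, restricted to $\mathbf S_n(V_{\rho_n})$. This is natural in $V$, and its
transpose is the composite
\begin{align*}
(V_{U,\psi})^*&\cong\Hom_G(\Gamma',V^\vee)
&&\text{(by \eqref{E:frob})}\\
&\cong\Hom_{\calH_n}\big(\Gamma'_{\rho_n^\vee},(V_{\rho_n})^*\big)
&&\text{(by Theorem \ref{T:BK}(1))}\\
&\cong\mathbf S_n\big((V_{\rho_n})^*\big)
&&\text{(evaluation at $\xi$, by Theorem \ref{T:GG})}\\
&\cong\big(\mathbf S_n(V_{\rho_n})\big)^*
&&\text{(restriction, as $\mathbf S_n^*=\mathbf S_n$).}
\end{align*}
A linear map with bijective transpose is bijective, in any dimension.
\end{proof}

\subsection{Derivatives}
Let $0<i<n$, and let $MN'$ be the block upper triangular parabolic subgroup of $G_n$
with Levi factor $M=G_{n-i}\times G_i$. Let $U_i$ be the group of unipotent upper
triangular matrices in $G_i$, with a non-degenerate character again denoted by $\psi$.
The derivative of order $ir$ of a smooth representation $\pi$ of $G_n$ is the
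representation
\[
\pi^{(ir)}=(\pi_{N'})_{U_i,\psi}
\]
of $G_{n-i}$. Embed $\calH_{n-i}\otimes\calH_i$ in $\calH_n$ by keeping the indices of
the generators of the first factor and adding $n-i$ to those of the second. Then
$\mathbf S_i^n$ is the image of $1\otimes\mathbf S_i$.

If $\pi$ is in $\mathfrak R^{\mathfrak s_n}(G_n)$, then $\pi_{N'}$ lies in the Bernstein
component of $M$ defined by $(L,\tau)$. Moreover, by \cite[7.6.20]{BK} and
\cite[7.11]{BK2}, there is a natural isomorphism of $\calH_{n-i}\otimes\calH_i$-modules
\begin{equation}\label{E:jacquet}
\pi_{\rho_n}\cong(\pi_{N'})_{\rho_{n-i}\boxtimes\rho_i}.
\end{equation}

\begin{theorem}\label{T:BZ}
For every $\pi$ in $\mathfrak R^{\mathfrak s_n}(G_n)$ there is an isomorphism of
$\calH_{n-i}$-modules $\mathbf S_i^n(\pi_{\rho_n})\cong(\pi^{(ir)})_{\rho_{n-i}}$,
natural in $\pi$.
\end{theorem}

\begin{proof}
The space $V=(\pi_{N'})_{\rho_{n-i}}$ is a representation of $G_i$ in
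$\mathfrak R^{\mathfrak s_i}(G_i)$, and $\calH_{n-i}$ acts on it by $G_i$-endomorphisms.
By \eqref{E:jacquet}, $\mathbf S_i(V_{\rho_i})\cong\mathbf S_i^n(\pi_{\rho_n})$. Taking
invariants under a compact subgroup of $G_{n-i}$ commutes with taking coinvariants under
$U_i$, so $V_{U_i,\psi}\cong(\pi^{(ir)})_{\rho_{n-i}}$. The required isomorphism is the
map $\phi_V$ of Theorem \ref{T:whittaker} for $G_i$. It commutes with $\calH_{n-i}$
because it is natural in $V$.
\end{proof}

\end{document}
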